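\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\sA}{\mathscr A}
\newcommand{\sF}{\mathscr F}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sP}{\mathscr P}
\newcommand{\id}{\mathrm{Id}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Extended MHD from a single estimate]{The Cauchy problem of\\
Extended Magnetohydrodynamics\\ from a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{\small Abstract}. {\small Extended magnetohydrodynamics (XMHD) adds the Hall
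effect and the inertia of electrons to ideal MHD. Besse and Cheverry \cite{BC25} showed that its
Cauchy problem is locally well-posed for $s>5/2$, in the incompressible case and, given some bulk
viscosity, in the compressible case. We give a short proof of both results. It keeps the velocity
and the magnetic field as unknowns, and it uses no pseudo-differential calculus. The constitutive
relation is reduced to an equation for the flat Laplacian. After that, one energy inequality is
needed, on the difference of two states. It yields uniqueness and the convergence of approximate
solutions. Applied to a solution and its translates, it also yields the bound in the top norm, the
lifespan and the continuity in time.}

\medskip

\noindent\textbf{\small Keywords}. {\small Extended magnetohydrodynamics; Compressible and
incompressible flows; Initial value problem; Energy estimates; Difference quotients.}

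{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}\label{s:intro}

Extended magnetohydrodynamics describes a quasi-neutral plasma as one fluid, while retaining the
Hall drift and the mass of the electrons. The model goes back to L\"ust \cite{Lus59}, and its
Hamiltonian structure is studied in \cite{AKY15,LMM16}. On $\RR^3$, with the electron skin depth as
unit of length, the density $\rho>0$, the velocity $v$ and the generalized magnetic field $B^*$ obey
\begin{equation}\label{comp}
\left\{\begin{array}{l}
\partial_t\rho+v\cdot\nabla\rho+\rho\,\nabla\cdot v=0\,,\medskip\\
\displaystyle\partial_tv+(v\cdot\nabla)v+\frac{\nabla p}{\rho}+B^*\times u+\nabla\frac{|u|^2}{2}
=\nu\,\nabla(\nabla\cdot v)\,,\medskip\\
\partial_tB^*+\nabla\times\bigl(B^*\times(v-d\,u)+(\nabla\times v)\times u\bigr)=0\,.
\end{array}\right.
\end{equation}
Here $p$ is the pressure, $\nu$ is a bulk viscosity, and $d\ge0$ is the ratio of the ion skin depth
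to the electron skin depth. The current velocity $u$ and the magnetic field $B$ are tied to
$(\rho,B^*)$ by the \emph{constitutive relation}
\begin{equation}\label{const}
u=\frac{\nabla\times B}{\rho}\,,\qquad B^*=B+\nabla\times u\,.
\end{equation}

\noindent Subsection \ref{ss:back} reviews earlier work. The two theorems are stated in Subsections
\ref{ss:inc} and \ref{ss:comp}, and the latter also describes the method.

\subsection{Mathematical background}\label{ss:back}
Without electron inertia, one is left with Hall MHD, which is ill-posed in the absence of
resistivity \cite{JO22}. With electron inertia and shear viscosity, the incompressible equations are
treated in \cite{Hou19}. The local theory for \eqref{comp}--\eqref{const}, with neither shear
viscosity nor resistivity, is due to Besse and Cheverry \cite{BC25}. Their later articles
\cite{BC25p,BC26,BC26p} concern singular limits which start from XMHD or lead to it. We know of no
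other proof of Theorem \ref{th:comp} below.

\smallskip

\noindent The proof in \cite{BC25} has three layers (we follow the numbering of the arXiv version).
First, \eqref{const} is inverted through a block diagonalization in the Weyl calculus and a
parametrix. Secondly, the equations are differentiated into a \emph{vorticity formulation}, which has
eleven components in the compressible case and covers $s>7/2$. Thirdly, a \emph{potential
formulation}, related to the normal forms of \cite{KS88}, is introduced to reach $s>5/2$. For each
formulation, $L^2$-estimates are derived. The higher order estimates and the construction of solutions
are then referred to the general theory of symmetric systems.

\smallskip

\noindent Three observations of \cite{BC25} are essential here too, although none of its statements
is used:
\begin{itemize}
\item[-] The vorticity $\nabla\times v$ and the field $B^*$ are coupled symmetrically. This reflects
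the two frozen-in fields of \cite{LMM16}.
\item[-] The divergence of $B^*$ is conserved, so it costs no derivative.
\item[-] The remaining losses bear on $\nabla\cdot v$, and the bulk viscosity absorbs them.
\end{itemize}

\subsection{The incompressible situation}\label{ss:inc}
Let $\cH^s$ be the usual Sobolev space on $\RR^3$, and let $\cD^s$ be its subspace of solenoidal
vector fields. When $\rho=1$ and $p$ is a Lagrange multiplier, the equations are
\begin{equation}\label{inc}
\left\{\begin{array}{l}
\partial_tv+(v\cdot\nabla)v+\nabla p+B^*\times(\nabla\times B)=0\,,\medskip\\
\partial_tB^*+\nabla\times\bigl(B^*\times(v-d\,\nabla\times B)
+(\nabla\times v)\times(\nabla\times B)\bigr)=0\,,\medskip\\
\nabla\cdot v=\nabla\cdot B^*=0\,,\qquad B=(\id-\Delta)^{-1}B^*\,.
\end{array}\right.
\end{equation}

\begin{theo}[Incompressible XMHD, Theorem 1 of \cite{BC25}]\label{th:inc}
Let $s>5/2$ and $(v_0,B_0^*)\in\cD^s\times\cD^{s-1}$. There is a time $T>0$, which depends on the
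data only through their norm, such that \eqref{inc} has exactly one solution
\[
(v,B^*,B)\in C\bigl([0,T];\cD^s\times\cD^{s-1}\times\cD^{s+1}\bigr)
\]
with $(v,B^*)(0)=(v_0,B_0^*)$.
\end{theo}

\subsection{The compressible framework}\label{ss:comp}
The pressure is now a given smooth function of $\rho>0$, with $p'>0$. Fix a background density
$\bar\rho>0$, and prescribe
\begin{equation}\label{data}
(\rho,v,B^*)(0)=(\bar\rho+\rho_0,v_0,B_0^*)\,,\qquad\bar\rho+\rho_0\ge\bar\rho/2\,.
\end{equation}

\begin{theo}[Compressible XMHD, Theorem 2 of \cite{BC25}]\label{th:comp}
Let $s>5/2$, $\nu>0$ and $N>0$. Consider data as in \eqref{data} with
\[
\|\rho_0\|_{\cH^s}+\|v_0\|_{\cH^s}+\|B_0^*\|_{\cH^{s-1}}+\|\nabla\cdot B_0^*\|_{\cH^s}\le N\,.
\]
Then \eqref{comp}--\eqref{const}--\eqref{data} has exactly one solution
\begin{equation}\label{class}
(\rho-\bar\rho,v,B^*,B)\in C\bigl([0,T];\cH^s\times\cH^s\times\cH^{s-1}\times\cH^{s+1}\bigr)\,,
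\qquad T=\frac{\nu}{C_N\,N\,(\nu+N)}\,.
\end{equation}
The constant $C_N$ is a nondecreasing function of $N$, determined by $s$, $d$, $\bar\rho$ and $p$.
Moreover, $\nabla\cdot v\in L^2([0,T];\cH^s)$.
\end{theo}

\begin{rem}[About the lifespan]\label{r:life}
In \cite{BC25}, the time $T$ is said to be proportional to $\nu$ and inversely proportional to $N$,
the factor being left unspecified. The formula in \eqref{class} makes this precise: as long as $\nu$
and $N$ stay below some $R$, one can take $T=c_R\,\nu/N$. This agrees with the growth rate
$CM(1+M/\nu)$ of \cite[Subsection 3.3]{BC25}, where $C$ depends on the size $M$ of the solution.
Neither that estimate nor ours provides a factor which is uniform as $R\to\infty$.
\end{rem}

\noindent We prove the two theorems together, and directly for $s>5/2$. The plan is as follows.
\begin{itemize}
\item[-] In Section \ref{s:const}, we solve \eqref{const}. Since $\rho u$ is a curl, the divergence of
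$u$ is of order zero in $u$. The relation is thus an equation for $\Delta u$ with lower order terms.
This device is classical for Maxwell's equations \cite{Web81}.
\item[-] In Section \ref{s:trans}, we write the system as an evolution equation on
$(\log(\rho/\bar\rho),v,B^*)$. The natural energy turns out to be the norm in which the data are
given. No derivative is added to the unknowns. No vector potential is introduced either, which
matters at low frequencies, since a solenoidal field in $\cH^{s-1}$ need not have a potential in
$L^2$.
\item[-] In Section \ref{s:energy}, we prove the only energy inequality of the text. It controls the
difference of two states, one derivative below the top level. The top level is then reached by
comparing a solution with its translates. The idea is that of Nirenberg's difference quotients
\cite{Nir55}, and of the $BV$ bound which follows from $L^1$-contraction for scalar conservation laws
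\cite{Kru70}.
\item[-] In Section \ref{s:cauchy}, we conclude by the Friedrichs scheme. This step is standard
\cite{BCD11,IT23,Maj84}, and it is written in full.
\end{itemize}
The Appendix, Section \ref{s:app}, gathers some vector identities and three classical Sobolev
inequalities.

\smallskip

\noindent From now on, $s>5/2$ is fixed and all functions are real valued. We denote by
$\|\cdot\|_\tau$ and $(\cdot,\cdot)_\tau$ the norm and the scalar product of $\cH^\tau$, defined with
the weight $\langle\xi\rangle^\tau=(1+|\xi|^2)^{\tau/2}$. The Leray projector is $\sP$. A constant $C$
depends only on $s$, $d$, $\bar\rho$ and $p$. A constant $C_M$ may also depend on $M$, in a
nondecreasing way. Both can change from line to line, and neither depends on $\nu$.

\section{The constitutive relation}\label{s:const}

Write $\rho=\bar\rho\,e^r$. The relation \eqref{const} holds if and only if $B=B^*-\nabla\times u$
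and $u$ solves, with $G=B^*$, the equation
\begin{equation}\label{ell}
\rho\,u+\nabla\times\nabla\times u=\nabla\times G\,.
\end{equation}

\begin{lem}[The current velocity gains one derivative]\label{l:ell}
Assume that $\|r\|_s\le M$ and $G\in L^2$. Then \eqref{ell} has a unique solution $u=\sK_rG$ in the
space $H(\mathrm{curl})=\{u\in L^2;\ \nabla\times u\in L^2\}$, and
\begin{equation}\label{ell1}
\|\sK_rG\|_\sigma\le C_M\,\|G\|_{\sigma-1}\,,\qquad 1\le\sigma\le s\,.
\end{equation}
If moreover $\|\tilde r\|_s\le M$ and $\|\tilde G\|_{s-1}\le M$, then
\begin{equation}\label{ell2}
\|\sK_rG-\sK_{\tilde r}\tilde G\|_\sigma\le
C_M\bigl(\|r-\tilde r\|_\sigma+\|G-\tilde G\|_{\sigma-1}\bigr)\,,\qquad\sigma\in\{s-1,s\}\,.
\end{equation}
\end{lem}

\begin{proof}
The function $\rho$ is of class $C^1$ with bounded gradient, and $C_M^{-1}\le\rho\le C_M$. Hence
$(\rho u,\varphi)_0+(\nabla\times u,\nabla\times\varphi)_0$ is an equivalent scalar product on
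$H(\mathrm{curl})$, where test functions are dense. The Riesz theorem gives a unique solution, with
$\|u\|_0\le C_M\|G\|_0$.

The divergence of \eqref{ell} reads $\nabla\cdot(\rho u)=0$, that is
$\nabla\cdot u=-u\cdot\nabla r$. In view of \eqref{id1}, we get
\[
(\id-\Delta)u=\nabla\times G+(1-\rho)\,u+\nabla(u\cdot\nabla r)\,.
\]
Both $\rho-\bar\rho$ and $\nabla r$ are bounded by $C_M$ in $\cH^{s-1}$, see \eqref{moser}, and
$s-1>3/2$. By the product rule \eqref{prod}, if $u\in\cH^\tau$ with $0\le\tau\le\sigma-1$, then
$u\in\cH^{\tau+1}$ and
\[
\|u\|_{\tau+1}\le\|G\|_{\sigma-1}+C_M\,\|u\|_\tau\,.
\]
Use this for $\tau=0,1,\dots,\lfloor\sigma-1\rfloor$, and then for $\tau=\sigma-1$. This proves
\eqref{ell1}.

Now let $\tilde u=\sK_{\tilde r}\tilde G$ and $\phi=(e^{\tilde r-r}-1)\,\tilde u$. From \eqref{prod},
\eqref{moser} and \eqref{ell1}, we have $\|\phi\|_\sigma\le C_M\|r-\tilde r\|_\sigma$. Since
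$\rho\,(u-\tilde u-\phi)=\rho u-\bar\rho\,e^{\tilde r}\tilde u$, subtracting the two equations gives
\[
u-\tilde u-\phi=\sK_r\bigl(G-\tilde G-\nabla\times\phi\bigr)\,.
\]
Thus \eqref{ell2} follows from \eqref{ell1}.
\end{proof}

\section{Transformation of the equations}\label{s:trans}

In Subsection \ref{ss:evol}, we put \eqref{comp} in the form of an evolution equation in a scale of
Hilbert spaces. In Subsection \ref{ss:size}, we bound its nonlinear part.

\subsection{The evolution equation}\label{ss:evol}
The unknown is $U=(r,v,B^*)$. We use the abbreviations $w=\nabla\times v$ and $u=\sK_rB^*$. Set
\[
c^2=p'(\bar\rho)\,,\qquad h(y)=\int_0^y\bigl(p'(\bar\rho\,e^z)-c^2\bigr)\,dz\,,\qquad
\pi=h(r)+\frac{|v|^2+|u|^2}{2}\,,
\]
so that $h(0)=h'(0)=0$ and $\nabla p/\rho=c^2\,\nabla r+\nabla h(r)$. Divide the first equation of
\eqref{comp} by $\rho$, and use \eqref{id2} in the second. The system becomes
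\begin{equation}\label{evol}
\partial_tU+\sL U+\sF(U)=0\,,\qquad\sF(U)=\sA(v,u)\,U+(0,\nabla\pi,0)\,,
\end{equation}
where, for any two vector fields $a$ and $b$,
\[
\sL U=\begin{pmatrix}\nabla\cdot v\\ c^2\,\nabla r-\nu\,\nabla(\nabla\cdot v)\\0\end{pmatrix},
\qquad
\sA(a,b)\,U=\begin{pmatrix}a\cdot\nabla r\\ w\times a+B^*\times b\\
\nabla\times\bigl(B^*\times(a-d\,b)+w\times b\bigr)\end{pmatrix}.
\]
The expression $\sA(a,b)\,U$ is linear in $(a,b)$ and linear in $U$. For $\sigma\in\RR$, let
$X^\sigma$ be the Hilbert space with norm
\[
\|U\|_{X^\sigma}^2=c^2\,\|r\|_\sigma^2+\|v\|_\sigma^2+\|B^*\|_{\sigma-1}^2
+\|\nabla\cdot B^*\|_\sigma^2\,.
\]
The last term never contributes to an energy estimate, because the third component of $\sF$ is a curl.
The operator $\sL$ is bounded from $X^\sigma$ to $X^{\sigma-2}$. The scalar product of $X^{s-1}$
extends to $X^{s-2}\times X^s$, and an integration by parts gives
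\begin{equation}\label{lin}
\langle\sL U,U\rangle_{X^{s-1}}=\nu\,\|\nabla\cdot v\|_{s-1}^2\,,\qquad U\in X^s\,.
\end{equation}

\subsection{The size of the nonlinear terms}\label{ss:size}
Consider two states $U$ and $\tilde U$ with
\begin{equation}\label{ball}
\|U\|_{X^s}\le M\,,\qquad\|\tilde U\|_{X^s}\le M\,.
\end{equation}
A dot stands for a difference: $\dot U=U-\tilde U$, $\dot u=u-\tilde u$, $\dot\pi=\pi-\tilde\pi$, and
so on. By bilinearity,
\begin{equation}\label{split}
\sF(U)-\sF(\tilde U)=\sA(v,u)\,\dot U+\sA(\dot v,\dot u)\,\tilde U+(0,\nabla\dot\pi,0)\,.
\end{equation}
Lemma \ref{l:ell}, the product rule \eqref{prod} and the composition rule \eqref{moser}, in which
$h'(0)=0$, show that
\begin{equation}\label{coef}
\begin{array}{ll}
\|(v,u)\|_s\le C_M\,M\,,\qquad&\|(\dot v,\dot u)\|_{s-1}\le C_M\,\|\dot U\|_{X^{s-1}}\,,\medskip\\
\|\pi\|_s\le C_M\,M^2\,,&\|\dot\pi\|_{s-1}\le C_M\,M\,\|\dot U\|_{X^{s-1}}\,.
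\end{array}
\end{equation}
The product rule also gives, for any $V\in X^\sigma$,
\begin{equation}\label{bil}
\|\sA(a,b)\,V\|_{X^{\sigma-1}}\le C\,\|(a,b)\|_{s-1}\,\|V\|_{X^\sigma}\,,\qquad
\sigma\in\{s-1,s\}\,.
\end{equation}
Inserting \eqref{coef} and \eqref{bil} in \eqref{evol} and \eqref{split}, we obtain
\begin{equation}\label{lip}
\|\sF(U)\|_{X^{s-1}}\le C_M\,M^2\,,\qquad
\|\sF(U)-\sF(\tilde U)\|_{X^{s-2}}\le C_M\,M\,\|\dot U\|_{X^{s-1}}\,.
\end{equation}

\section{Energy estimates}\label{s:energy}

The second inequality of \eqref{lip} loses one derivative. In Subsection \ref{ss:key}, we show that
this loss disappears from the energy, up to a term which the viscosity controls. In Subsection
\ref{ss:top}, we draw the consequences for solutions.

\subsection{The difference of two states}\label{ss:key}

\begin{prop}[The basic inequality]\label{p:key}
There is a rate $\lambda=C_M\,(M+M^2/\nu)$ such that, under \eqref{ball},
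\begin{equation}\label{key}
2\,\bigl|\langle\sF(U)-\sF(\tilde U),\dot U\rangle_{X^{s-1}}\bigr|\le
\lambda\,\|\dot U\|_{X^{s-1}}^2+\nu\,\|\nabla\cdot\dot v\|_{s-1}^2\,.
\end{equation}
\end{prop}

\begin{proof}
Put $E=\|\dot U\|_{X^{s-1}}$ and $D=\|\nabla\cdot\dot v\|_{s-1}$. By Young's inequality, it suffices
to bound the contribution of each term of \eqref{split} by $C_MM\,E\,(E+D)$. For the last two terms,
\eqref{coef} and \eqref{bil} give
\[
\|\sA(\dot v,\dot u)\,\tilde U\|_{X^{s-1}}\le C_MM\,E\,,\qquad
|(\nabla\dot\pi,\dot v)_{s-1}|=|(\dot\pi,\nabla\cdot\dot v)_{s-1}|\le C_MM\,E\,D\,.
\]
To handle the first term, define for $a\in\cH^s$ and $Y,Z\in\cH^{s-1}$
\[
\beta_a(Y,Z)=\bigl(\nabla\times(Y\times a),Z\bigr)_{s-2}\,,\qquad
[Y]=\|Y\|_{s-2}+\|\nabla\cdot Y\|_{s-2}\,.
\]
By \eqref{id3} and \eqref{prod}, the field $\nabla\times(Y\times a)-(a\cdot\nabla)Y$ is bounded in
$\cH^{s-2}$ by $C\|a\|_s[Y]$. The transport estimate \eqref{transp} then yields
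\begin{equation}\label{beta}
|\beta_a(Y,Z)+\beta_a(Z,Y)|\le C\,\|a\|_s\,[Y]\,[Z]\,.
\end{equation}
Let $W=\dot w\times v+\dot B^*\times u$ be the second component of $\sA(v,u)\,\dot U$. Expanding
$(W,\dot v)_{s-1}$ by means of \eqref{id4}, we find
\begin{align*}
\langle\sA(v,u)\,\dot U,\dot U\rangle_{X^{s-1}}
={}&c^2\,(v\cdot\nabla\dot r,\dot r)_{s-1}+\bigl(W,\dot v-\nabla(\nabla\cdot\dot v)\bigr)_{s-2}\\
&+\beta_v(\dot w,\dot w)+\bigl\{\beta_u(\dot B^*,\dot w)+\beta_u(\dot w,\dot B^*)\bigr\}
+\beta_{v-du}(\dot B^*,\dot B^*)\,.
\end{align*}
On the first line, the first term is at most $CME^2$ by \eqref{transp}. The second is at most
$C_MM\,E\,(E+D)$, since $\|W\|_{s-2}\le C_MM\,E$. The second line involves only the symmetric parts of
the forms $\beta$. We have $[\dot w]+[\dot B^*]\le CE$, because $\dot w$ is solenoidal and
$\nabla\cdot\dot B^*$ is included in the norm. By \eqref{beta}, that line is at most $C_MM\,E^2$.
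\end{proof}

\subsection{From differences to derivatives}\label{ss:top}
The compressible equations, the incompressible equations and their approximations differ only by a
projector. Let $\Pi$ be one of the two operators
\begin{equation}\label{Pi}
\Pi\,U=U\qquad\text{or}\qquad\Pi\,U=(0,\sP v,\sP B^*)\,.
\end{equation}
For $n\ge1$, let $J_n$ be the product of $\Pi$ with the Fourier cut-off to $|\xi|\le n$. Below, $J$ is
either $\Pi$ or some $J_n$. It is an orthogonal projector in every $X^\sigma$, and it commutes with
$\sL$ and with translations.

\begin{defi}[Solutions of size $M$]
A $J$-solution of size $M$ on $[0,T]$ is a function $U\in C([0,T];X^{s-1})$ such that
$\|U(t)\|_{X^s}\le M$ for all $t$, and
\begin{equation}\label{proj}
\partial_tU+J\bigl(\sL U+\sF(U)\bigr)=0\,,\qquad JU=U\,.
\end{equation}
\end{defi}

\begin{lem}[Stability, top bound and continuity]\label{l:top}
Let $U$ and $\tilde U$ be $J$-solutions of size $M$ on $[0,T]$. Then $U\in C([0,T];X^s)$,
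$\nabla\cdot v\in L^2([0,T];\cH^s)$ and, with $\lambda$ as in \eqref{key},
\begin{equation}\label{gron}
\|\dot U(t)\|_{X^{s-1}}^2\le e^{\lambda t}\,\|\dot U(0)\|_{X^{s-1}}^2\,,\qquad
\|U(t)\|_{X^s}^2\le e^{\lambda t}\,\|U(0)\|_{X^s}^2\,.
\end{equation}
\end{lem}

\begin{proof}
We have $\dot U\in L^\infty(X^s)$ and, by \eqref{lip}, $\partial_t\dot U\in L^\infty(X^{s-2})$. Hence
$\|\dot U\|_{X^{s-1}}^2$ is a primitive of $2\langle\partial_t\dot U,\dot U\rangle_{X^{s-1}}$, as one
sees by truncating the frequencies and using dominated convergence. The projector drops out of this
scalar product, since $J\dot U=\dot U$. From \eqref{lin} and \eqref{key}, we get for
$0\le t_1\le t_2\le T$
\begin{equation}\label{two}
\left|\,\Bigl[\|\dot U\|_{X^{s-1}}^2\Bigr]_{t_1}^{t_2}
+2\nu\int_{t_1}^{t_2}\|\nabla\cdot\dot v\|_{s-1}^2\,dt\,\right|
\le\int_{t_1}^{t_2}\bigl(\lambda\,\|\dot U\|_{X^{s-1}}^2
+\nu\,\|\nabla\cdot\dot v\|_{s-1}^2\bigr)\,dt\,.
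\end{equation}
Gr\"onwall's lemma gives the first half of \eqref{gron}.

The map $\sF$ commutes with translations, by the uniqueness in Lemma \ref{l:ell}. So the translates of
$U$ are $J$-solutions of size $M$, and the same is true of $0$. As \eqref{two} is homogeneous in
$\dot U$, it holds with $\dot U$ replaced by any of
\[
\delta_0U=U\,,\qquad\delta_jU=\frac{U(t,x+\varepsilon e_j)-U(t,x)}{\varepsilon}\,,\quad j=1,2,3\,,
\quad\varepsilon>0\,.
\]
Add these four inequalities. On the Fourier side, this inserts in each squared norm the weight
$1+\sum_j\varepsilon^{-2}|e^{i\varepsilon\xi_j}-1|^2$, which is at most $\langle\xi\rangle^2$ and tends
to $\langle\xi\rangle^2$ as $\varepsilon\to0$. Taking $(t_1,t_2)=(0,T)$, we first find
\[
\nu\int_0^T\sum_{j=0}^3\|\delta_j\nabla\cdot v\|_{s-1}^2\,dt\le(1+\lambda T)\,M^2\,.
\]
By Fatou's lemma, $\nabla\cdot v\in L^2([0,T];\cH^s)$. Dominated convergence now applies to all the
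terms, and it gives
\[
\left|\,\Bigl[\|U\|_{X^s}^2\Bigr]_{t_1}^{t_2}+2\nu\int_{t_1}^{t_2}\|\nabla\cdot v\|_s^2\,dt\,\right|
\le\int_{t_1}^{t_2}\bigl(\lambda\,\|U\|_{X^s}^2+\nu\,\|\nabla\cdot v\|_s^2\bigr)\,dt\,.
\]
This implies the second half of \eqref{gron}. It also shows that $t\mapsto\|U(t)\|_{X^s}$ is
continuous. Being bounded in $X^s$ and continuous in $X^{s-1}$, the function $U$ is weakly continuous
in the Hilbert space $X^s$. It is therefore strongly continuous.
\end{proof}

\section{The Cauchy problem}\label{s:cauchy}

In Subsection \ref{ss:exist}, we solve \eqref{proj} for $J=\Pi$. In Subsections \ref{ss:p1} and
\ref{ss:p2}, we specify $\Pi$ and return to the original unknowns.

\subsection{Construction of solutions}\label{ss:exist}

\begin{prop}[Existence and uniqueness]\label{p:exist}
Let $M>0$, and let $U_0=\Pi\,U_0$ satisfy $\|U_0\|_{X^s}\le M/2$. Put $T=1/\lambda$, with $\lambda$ as
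in \eqref{key}. For $J=\Pi$, the equation \eqref{proj} has a solution $U\in C([0,T];X^s)$ with
$U(0)=U_0$, and $\nabla\cdot v\in L^2([0,T];\cH^s)$. On any time interval $[0,T']$, there is at most
one solution in $C([0,T'];X^s)$ with this initial value.
\end{prop}

\begin{proof}
Two solutions in $C([0,T'];X^s)$ are both of some finite size, so uniqueness follows from
\eqref{gron}.

\smallskip

\noindent\emph{Approximate solutions.} On $J_nX^s$, the norms of all the spaces $X^\sigma$ are
equivalent. By \eqref{lip}, the equation \eqref{proj} with $J=J_n$ is an ordinary differential
equation in this space, whose vector field is Lipschitz on bounded sets. Let $U_n$ be the maximal
solution issued from $J_nU_0$. As long as $t\le T$ and $\|U_n\|_{X^s}\le M$ on $[0,t]$, Lemma
\ref{l:top} gives $\|U_n(t)\|_{X^s}\le\sqrt e\,M/2<M$. Thus $U_n$ exists on $[0,T]$, where it is of
size $M$.

\smallskip

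\noindent\emph{Convergence.} For $m\le n$, the difference $\dot U=U_n-U_m=J_n\dot U$ satisfies
\[
\partial_t\dot U+J_n\bigl(\sL\dot U+\sF(U_n)-\sF(U_m)\bigr)=-(J_n-J_m)\,\sF(U_m)\,.
\]
The projector $J_n-J_m$ has norm at most $1/m$ from $X^s$ to $X^{s-1}$. Take the scalar product with
$\dot U$ in $X^{s-1}$ and, on the right, move this projector onto $\dot U$. By \eqref{lin},
\eqref{key} and \eqref{lip},
\[
\frac{d}{dt}\|\dot U\|_{X^{s-1}}^2\le\lambda\,\|\dot U\|_{X^{s-1}}^2+\frac{C_M\,M^3}{m}\,,\qquad
\|\dot U(0)\|_{X^{s-1}}\le\frac Mm\,.
\]
Hence $U_n$ converges in $C([0,T];X^{s-1})$. Its limit $U$ satisfies $U=\Pi\,U$, $U(0)=U_0$ and
$\|U(t)\|_{X^s}\le M$. By \eqref{lip}, $\sL U_n+\sF(U_n)$ tends to $\sL U+\sF(U)$ in
$C([0,T];X^{s-3})$, while $J_n$ tends strongly to $\Pi$. So $U$ is a $\Pi$-solution of size $M$, and
Lemma \ref{l:top} provides the stated regularity.
\end{proof}

\subsection{Proof of Theorem \ref{th:inc}}\label{ss:p1}
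Take the second projector in \eqref{Pi}, with $\bar\rho=1$ and $U_0=(0,v_0,B_0^*)$. On the range of
$\Pi$, we have $r=0$ and $\sL U=0$. The viscosity and the pressure law thus play no role, and we may
set $\nu=1$ and $p(\rho)=\rho$ in the preceding sections. With $B=(\id-\Delta)^{-1}B^*$, the field
$\nabla\times B$ solves \eqref{ell}, so that $u=\nabla\times B$. Therefore \eqref{proj} consists of the
last two lines of \eqref{inc}, together with
\begin{equation}\label{leray}
\partial_tv+\sP f=0\,,\qquad f=(v\cdot\nabla)v+B^*\times(\nabla\times B)\,.
\end{equation}
This gives the first line of \eqref{inc}, with $\nabla p=\sP f-f$. Conversely, that line implies
\eqref{leray}, because $v(t)-v_0+\int_0^t\sP f\,dt'$ is then an $L^2$ field with zero curl and zero
divergence. Finally, $U=\Pi\,U\in C([0,T];X^s)$ means exactly that $(v,B^*,B)$ is in the class of
Theorem \ref{th:inc}. Proposition \ref{p:exist} concludes the proof. \qed

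\subsection{Proof of Theorem \ref{th:comp}}\label{ss:p2}
Take $\Pi=\id$ and $U_0=\bigl(\log(1+\rho_0/\bar\rho),v_0,B_0^*\bigr)$. Apply \eqref{moser} to a
smooth function which equals $\log(1+y/\bar\rho)$ for $y\ge-\bar\rho/2$. This gives
$\|U_0\|_{X^s}\le M/2$ with $M=C_NN$. The corresponding rate is $\lambda\le C_N\,(N+N^2/\nu)$, so
Proposition \ref{p:exist} provides a solution $U$ up to the time $T$ of \eqref{class}.

Set $\rho=\bar\rho\,e^r$, $u=\sK_rB^*$ and $B=B^*-\nabla\times u$. Then \eqref{comp}, \eqref{const} and
\eqref{data} hold. By \eqref{moser} and \eqref{ell2}, both $\rho-\bar\rho$ and $u$ are continuous in
$\cH^s$. It follows that $B$ is continuous in $\cH^{s-1}$, and that $\nabla\times B=\rho u$ and
$\nabla\cdot B=\nabla\cdot B^*$ are continuous in $\cH^s$. Two applications of \eqref{id5} give
$B\in C([0,T];\cH^{s+1})$.

Conversely, consider any solution in the class \eqref{class}. Its density is positive and continuous,
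and it tends to $\bar\rho$ as $|x|\to\infty$, uniformly in $t$. It is thus bounded away from zero, and
$r=\log(\rho/\bar\rho)$ is continuous in $\cH^s$. The third equation of \eqref{comp} gives
$\nabla\cdot B^*=\nabla\cdot B_0^*$, so $U=(r,v,B^*)$ belongs to $C([0,T];X^s)$. The field
$\nabla\times B/\rho\in\cH^s$ solves \eqref{ell} with $G=B^*$, so it equals $\sK_rB^*$. Hence $U$
solves \eqref{evol}. By Proposition \ref{p:exist}, it is the solution already found, and it determines
$\rho$ and $B$. \qed

\section{Appendix}\label{s:app}

Subsection \ref{ss:id} lists the vector identities used above, and Subsection \ref{ss:sob} the Sobolev
inequalities.

\subsection{Vector identities}\label{ss:id}
For vector fields $Y$, $Z$ and $a$, we have
\begin{align}
\nabla\times\nabla\times Y&=\nabla(\nabla\cdot Y)-\Delta Y\,,\label{id1}\\
(Y\cdot\nabla)Y&=(\nabla\times Y)\times Y+\nabla|Y|^2/2\,,\label{id2}\\
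\nabla\times(Y\times a)&=(a\cdot\nabla)Y+(\nabla\cdot a)\,Y-(Y\cdot\nabla)a-(\nabla\cdot Y)\,a\,.
\label{id3}
\end{align}
Since $(Y,Z)_{\tau+1}=(Y,Z-\Delta Z)_\tau$, the identity \eqref{id1} gives
\begin{align}
(Y,Z)_{\tau+1}&=(\nabla\times Y,\nabla\times Z)_\tau+\bigl(Y,Z-\nabla(\nabla\cdot Z)\bigr)_\tau\,,
\label{id4}\\
\|Y\|_{\tau+1}^2&=\|Y\|_\tau^2+\|\nabla\times Y\|_\tau^2+\|\nabla\cdot Y\|_\tau^2\,.\label{id5}
\end{align}

\subsection{Classical inequalities in Sobolev spaces}\label{ss:sob}
We quote one result, the Moser estimate \cite[Theorem 2.87]{BCD11}: if $\Psi\in C^\infty(\RR)$ vanishes
at $0$, if $\mu>3/2$ and if $\|f\|_\mu\le M$, then $\|\Psi(f)\|_\mu\le C_M\|f\|_\mu$, with a constant
which also depends on $\Psi$ and $\mu$. The next lemma is well known, see \cite{BCD11,KP88}. We include
its proof to cover the exact range of indices that we use.

\begin{lem}[Products, compositions and transport]
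Let $\mu\in\{s-1,s\}$ and $0\le\tau\le\mu$. Then
\begin{equation}\label{prod}
\|fg\|_\tau\le C\,\|f\|_\mu\,\|g\|_\tau\,.
\end{equation}
If $\Phi\in C^\infty(\RR)$ and $\|f\|_\mu,\|g\|_\mu\le M$, then, with $C_M$ depending also on $\Phi$,
\begin{equation}\label{moser}
\|\Phi(f)-\Phi(g)\|_\mu\le\bigl(|\Phi'(0)|+C_M\,M\bigr)\,\|f-g\|_\mu\,.
\end{equation}
If $a\in\cH^s$ is a vector field and $f,g\in\cH^{\tau+1}$ with $0\le\tau\le s-1$, then
\begin{equation}\label{transp}
\bigl|(a\cdot\nabla f,g)_\tau+(a\cdot\nabla g,f)_\tau\bigr|\le C\,\|a\|_s\,\|f\|_\tau\,\|g\|_\tau\,.
\end{equation}
\end{lem}

\begin{proof}
Write $\xi=\zeta+\eta$. We have
\begin{align*}
\langle\xi\rangle^\tau&\le C\bigl(\langle\eta\rangle^\tau
+\langle\zeta\rangle^\mu\langle\eta\rangle^{\tau-\mu}\bigr)\,,\\
\bigl|\langle\xi\rangle^\tau-\langle\eta\rangle^\tau\bigr|\,|\eta|&\le
C\bigl(\langle\zeta\rangle\langle\eta\rangle^\tau
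+\langle\zeta\rangle^s\langle\eta\rangle^{\tau+1-s}\bigr)\,.
\end{align*}
Indeed, when $|\zeta|\le\langle\eta\rangle/2$, the first terms on the right suffice, by the mean value
theorem. Otherwise $\langle\xi\rangle$ and $\langle\eta\rangle$ are at most $3\langle\zeta\rangle$, and
the second terms suffice. Now use Young's inequality $L^1*L^2\subset L^2$, together with
$\langle\cdot\rangle^{1-s}\in L^2(\RR^3)$. The first line gives \eqref{prod}. With
$\Lambda=(\id-\Delta)^{1/2}$, the second gives
\[
\|\Lambda^\tau(a\cdot\nabla f)-a\cdot\nabla\Lambda^\tau f\|_0\le C\,\|a\|_s\,\|f\|_\tau\,.
\]
Up to two such commutators, the sum in \eqref{transp} equals
$-\int(\nabla\cdot a)\,\Lambda^\tau f\,\Lambda^\tau g\,dx$. This proves \eqref{transp}. Finally,
\eqref{moser} follows from \eqref{prod}, from the formula
\[
\Phi(f)-\Phi(g)=(f-g)\int_0^1\Phi'\bigl(g+\theta(f-g)\bigr)\,d\theta\,,
\]
and from the Moser estimate for $\Psi=\Phi'-\Phi'(0)$.
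\end{proof}

\end{document}
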